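\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear spherical sums]{The weak-type problem for the bilinear ball multiplier and divergence in measure of products of eigenfunction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bilinear ball multiplier on $\R^n$, $n\ge2$, does not map $L^2\times L^2$ to $L^{1,\infty}$. In these dimensions this is the one case left open by Grafakos and Li. We also show that every compact Riemannian manifold of dimension at least two carries a continuous function whose bilinear spherical sums tend to infinity almost everywhere along a fixed sequence of radii. The proofs use a Perron tree whose multiplicity compensates the decay of the Hilbert kernel at many scales at once.
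\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold without boundary, of dimension $n\ge 2$. Fix an orthonormal basis of real eigenfunctions, $-\Delta e_j=\lambda_j^2e_j$, and put $E_jf=\langle f,e_j\rangle e_j$. The product of two functions $f,g\in L^2(M)$ has the expansion $\sum_{j,k}E_jf\,E_kg$. By the Cauchy--Schwarz inequality, its square partial sums, taken over $\lambda_j,\lambda_k<R$, converge to $fg$ in $L^1(M)$. We are concerned with the spherical partial sums
\begin{equation}\label{eq:SR}
S_R(f,g)=\sum_{\lambda_j^2+\lambda_k^2<R^2}E_jf\,E_kg.
\end{equation}
Their Euclidean counterpart is the bilinear ball multiplier
\begin{equation}\label{eq:BR}
\B_R(f,g)(x)=(2\pi)^{-2n}\iint_{|\xi|^2+|\eta|^2<R^2}e^{ix\cdot(\xi+\eta)}\,\widehat f(\xi)\,\widehat g(\eta)\,d\xi d\eta,
\qquad \B=\B_1 .
\end{equation}

On the real line, Grafakos and Li \cite{GL06} proved that $\B$ maps $L^{p_1}\times L^{p_2}$ to $L^p$, $1/p=1/p_1+1/p_2$, when $2\le p_1,p_2,p'<\infty$. For $n\ge2$, Diestel and Grafakos \cite{DG} adapted Fefferman's counterexample for the linear ball multiplier \cite{F} to show that $\B$ is unbounded when exactly one of $p_1,p_2,p'$ is less than two; see Gautam \cite{Ga} for other curved domains. Bernicot, Grafakos, Song and Yan \cite{BGSY} proved that the bilinear Bochner--Riesz means of every positive order map $L^2\times L^2$ to $L^1$, and that $\B$ itself does not. This failure is slight: on the torus, the $L^2\times L^2\to L^1$ norm of $S_R$ is comparable to $\log (2+R)$ \cite[Theorem 1.6]{GL26}. One is therefore led to ask whether
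\begin{equation}\label{eq:weak}
\bigl|\{x\in\R^n:|\B(f,g)(x)|>\alpha\}\bigr|\le C\alpha^{-1}\|f\|_{L^2}\|g\|_{L^2},\qquad \alpha>0 .
\end{equation}

Recently Grafakos and Li \cite[Theorems 1.2 and 1.5]{GL26} showed that, for $n\ge 2$, the strong-type bound fails for all $1\le p_1,p_2\le\infty$, and that the weak-type and restricted weak-type bounds fail whenever $(p_1,p_2)\ne(2,2)$. They explicitly leave \eqref{eq:weak} undecided. Our first result answers this question in the negative.

\begin{theorem}\label{thm:euclid}
Let $n\ge2$. For every $K\ge1$ there is a real function $f\in C_0^\infty(\R^n)$ with $|f|\le1$ and
\begin{equation}\label{eq:main}
\bigl|\{x:|\B(f,f)(x)|>K\}\bigr|>K\,|\supp f| .
\end{equation}
Consequently \eqref{eq:weak} is false, even if $f$ and $g$ are required to be characteristic functions.
\end{theorem}

A uniform estimate like \eqref{eq:weak} for the sums \eqref{eq:SR} would imply that $S_R(f,g)\to fg$ in measure for all $f,g\in L^2(M)$. Our second result shows that convergence in measure fails on every manifold, and already for continuous functions.

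\begin{theorem}\label{thm:manifold}
Let $M$ be a compact boundaryless Riemannian manifold of dimension $n\ge2$. For every $f$ in a dense $G_\delta$ subset of $C(M;\R)$ there is a sequence $R_k\to\infty$ such that
\begin{equation}\label{eq:div}
\lim_{k\to\infty}|S_{R_k}(f,f)(x)|=\infty\quad\text{for almost every }x\in M.
\end{equation}
\end{theorem}

We stress that the radii in \eqref{eq:div} do not depend on $x$. Thus the $S_R$ are not uniformly bounded from $C(M)\times C(M)$ to $L^q(M)$ for any $q>0$, however small. On the torus this strengthens the failure of norm convergence obtained in \cite[Corollary 1.3]{GL26} for $n\ge2$. Nothing of this kind can happen for linear spherical sums, which converge in $L^2$.

In the Besicovitch-type counterexamples of \cite{F,DG,GL26}, the overlap of tubes at a single length scale changes an $L^p$ norm. Orthogonality prevents any such gain for $L^2\times L^2\to L^1$, and we use the overlap for another purpose. The strong bound fails because the output of one wave packet has a tail of size $1/t$ at distance $t$ along a tube. This tail belongs to $L^{1,\infty}$, since different dyadic ranges of $t$ contribute at different heights. We arrange that about $t$ tubes overlap at distance $t$, for many dyadic ranges simultaneously. All these ranges then contribute at the same height.

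Here is the plan of the paper. Section 2 computes the interaction of two nearly parallel wave packets. Section 3 collects the tools for passing from a square function to a single function, and from $\R^n$ to $M$. Both theorems are deduced in Section 4 from a statement about strips in the plane, which is proved in Section 5. Throughout, $C$ and $c$ are positive absolute constants, $C_n$ and $c_n$ depend only on $n$, and $v_n$ is the volume of the unit ball of $\R^n$.

\section{A model example}

For unit vectors $\theta,\theta'\in\R^n$ we set
\[
H_{\theta,\theta'}(\phi,\psi)(x)=\mathrm{p.v.}\int_{\R}\phi(x-s\theta)\,\psi(x-s\theta')\,\frac{ds}{s}.
\]
These operators appear when the ball is replaced by a tangent half-space. This device goes back to Meyer's lemma in \cite{F}; for the bilinear version see \cite{DG} and \cite[Lemma 2.2]{GL26}.

\begin{lemma}\label{lem:tangent}
Let $\phi,\psi\in C_0^\infty(\R^n)$. As $\lambda\to\infty$ we have, uniformly on $\R^n$,
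\[
e^{-i\lambda(\theta+\theta')\cdot x}\,\B_{\sqrt2\lambda}\bigl(e^{i\lambda\theta\cdot x}\phi,\,e^{i\lambda\theta'\cdot x}\psi\bigr)
\longrightarrow \frac12\,\phi\psi-\frac{i}{2\pi}\,H_{\theta,\theta'}(\phi,\psi).
\]
\end{lemma}

\begin{proof}
The left side is the bilinear multiplier, applied to $(\phi,\psi)$, whose symbol is the indicator of
\[
\bigl\{(\xi,\eta):\ \theta\cdot\xi+\theta'\cdot\eta+(2\lambda)^{-1}(|\xi|^2+|\eta|^2)<0\bigr\}.
\]
This symbol tends to $\frac12\bigl(1-\operatorname{sgn}(\theta\cdot\xi+\theta'\cdot\eta)\bigr)$ almost everywhere. Now use dominated convergence and the identity $\mathrm{p.v.}\int e^{-is\tau}\,ds/s=-i\pi\operatorname{sgn}\tau$.
\end{proof}

Fix $L\ge1$ and $N\ge4L$. Let $\tau\subset\R^2$ be an open strip whose slope is at most $1/N$ in absolute value. We attach to it a \emph{tube} $T$ and a \emph{root} $P$,
\begin{equation}\label{eq:tube}
T=\tau\times(0,1)^{n-2},\qquad P=T\cap\{-L<x_1<0\},
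\end{equation}
as well as a \emph{direction} $\theta=(\theta_1,\theta_2,0,\dots,0)$, the unit vector along $\tau$ with $\theta_1>0$.

\begin{proposition}\label{prop:pair}
Let $T,T'$ be two such tubes, possibly equal, with roots $P,P'$ and directions $\theta,\theta'$. If $x\in T\cap T'$ and $L\le x_1\le N$, then
\begin{equation}\label{eq:pair}
H_{\theta,\theta'}(\one_P,\one_{P'})(x)\ge\frac{L}{4x_1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $x\in T$, we have $x-s\theta\in P$ if and only if
\begin{equation}\label{eq:arrival}
x_1<s\theta_1<x_1+L.
\end{equation}
In particular the integrand vanishes for $s\le x_1$, and so is nonnegative. The bound on the slope gives $1-\frac1{2N^2}\le\theta_1\le1$. If $x_1+L/2<s<x_1+L$, then $s\le2N$, so $s-1/N\le s\theta_1\le s$, and \eqref{eq:arrival} holds. The same is true for $\theta'$. Hence the integral is at least $(L/2)/(x_1+L)\ge L/(4x_1)$.
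\end{proof}

\begin{remark}
For $T=T'$, \eqref{eq:pair} is the nonintegrable tail of a Hilbert transform, which is the obstruction to the strong bound used in \cite{BGSY}. If $x$ lies in $m$ tubes, then \eqref{eq:pair} applies to all $m^2$ ordered pairs, and the $\ell^2$ sum of their contributions is at least $mL/(4x_1)$. The off-diagonal pairs are essential, because the diagonal alone would give only $\sqrt m$ in place of $m$.
\end{remark}

\section{Square functions and transplantation}

\subsection{Random coefficients}
The operators $\B_R$ and $S_R$ are symmetric and send real functions to real functions. Moreover,
\begin{equation}\label{eq:scale}
\B_{\rho R}\bigl(f(\rho\,\cdot),g(\rho\,\cdot)\bigr)(x)=\B_R(f,g)(\rho x),\qquad\rho>0.
\end{equation}
Since $L^{1,\infty}$ is not normable, we cannot pass to square functions by averaging norms. We use instead a small ball estimate, which is applied at each point separately. A theorem of Carbery and Wright \cite[Theorem 8]{CW} says that if $\mu$ is a log-concave probability measure on $\R^d$ and $Q$ is a real polynomial of degree at most two, then
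\begin{equation}\label{eq:CW}
\|Q\|_{L^2(\mu)}^{1/2}\,\mu\{|Q|\le\alpha\}\le C\alpha^{1/2},\qquad\alpha>0,
\end{equation}
with $C$ independent of $d$, $\mu$ and $Q$.

\begin{lemma}\label{lem:small}
Let $\omega_a$ be finitely many independent random variables, uniformly distributed in $[-1,1]$. Let $Q(\omega)=\sum_{a,b}q_{ab}\,\omega_a\omega_b+\ell(\omega)$, where $(q_{ab})$ is real symmetric and $\ell$ is real affine. If $\sum_{a,b}q_{ab}^2\ge\beta^2>0$, then
\[
\mathbb P(|Q|\le\alpha)\le C(\alpha/\beta)^{1/2}.
\]
\end{lemma}

\begin{proof}
The functions $1$, $\omega_a$, $\omega_a^2-\frac13$ and $\omega_a\omega_b$ ($a<b$) are orthogonal. Therefore
\[
\mathbb E\,Q^2\ge\frac4{45}\sum_aq_{aa}^2+\frac29\sum_{a\ne b}q_{ab}^2\ge\frac{4}{45}\beta^2 .
\]
The uniform measure on a cube is log-concave, so \eqref{eq:CW} applies.
\end{proof}

\subsection{Transplantation to the manifold}
By an \emph{$h$-chart} centered at $p\in M$ we mean a map
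\[
\Phi(x)=\exp_p(hAx),
\]
where $A:\R^n\to T_pM$ is a linear isometry. Suppose that $h$ is less than the injectivity radius and $f\in C_0^\infty(B(0,1))$. We write $f^\Phi$ for the function on $M$ which satisfies $f^\Phi\circ\Phi=f$ on $B(0,1)$ and vanishes off the geodesic ball $B(p,h)$. The next lemma is a form of the classical transplantation argument; compare \cite{KST}.

\begin{lemma}\label{lem:transplant}
Let $f,g\in C_0^\infty(B(0,1))$, let $R>0$, and let $E\subset\R^n$ be compact. Then, as $h\to0$,
\[
S_{R/h}(f^\Phi,g^\Phi)(\Phi(x))=\B_R(f,g)(x)+O(h),
\]
uniformly over $x\in E$ and all $h$-charts $\Phi$.
\end{lemma}

\begin{proof}
Let $\Pi_\lambda(z,z')$ be the kernel of the spectral projection onto frequencies less than $\lambda$ for the Laplacian of $X=M\times M$. Then
\[
S_\lambda(u,v)(y)=\int_X\Pi_\lambda\bigl((y,y),z'\bigr)\,(u\otimes v)(z')\,dz' .
\]
By H\"ormander's asymptotics for the spectral function \cite{H}, for each fixed $C_0$ we have
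\begin{equation}\label{eq:weyl}
\Pi_\lambda(z,z')=(2\pi)^{-2n}\int_{\{\zeta\in\R^{2n}:|\zeta|<\lambda\}}e^{i\,d_X(z,z')\zeta_1}\,d\zeta+O(\lambda^{2n-1})
\end{equation}
as $\lambda\to\infty$, uniformly for $d_X(z,z')\le C_0/\lambda$. (In this range the phase in \cite{H} differs from its linearization by $O(1/\lambda)$.)

The map $\Psi=\Phi\times\Phi$ is an $h$-chart of $X$. For $w,w'$ in a bounded subset of $\R^{2n}$ we thus have $d_X(\Psi w,\Psi w')=h|w-w'|+O(h^2)$, and the volume element pulls back to $h^{2n}(1+O(h))\,dw'$, uniformly in $\Phi$. So \eqref{eq:weyl} gives
\[
h^{2n}\,\Pi_{R/h}(\Psi w,\Psi w')=(2\pi)^{-2n}\int_{|\zeta|<R}e^{i(w-w')\cdot\zeta}\,d\zeta+O(h).
\]
Take $w=(x,x)$ and integrate against $(f\otimes g)(w')$.
\end{proof}

\subsection{A random covering}
To spread one example over all of $M$ we use random motions, as in Stein's maximal principle \cite{St}. We choose one center in each cell of a partition, which keeps the overlap of the supports bounded.

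\begin{lemma}\label{lem:cover}
Let $E\subset\R^n$ be compact. For all sufficiently small $h$ there are finitely many $h$-charts $\Phi_i$, with centers $p_i$, such that no point of $M$ lies in more than $C_n$ of the balls $B(p_i,h)$, and
\begin{equation}\label{eq:cover}
\Bigl|M\setminus\bigcup_i\Phi_i(E)\Bigr|\le e^{-c_n|E|}\,|M|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0\ge3$ with $E\subset B(0,r_0)$. Let $h$ be so small that $r_0h$ is less than the injectivity radius, and that the volume density in normal coordinates lies between $1/2$ and $2$ on every ball of radius $r_0h$.

Take a maximal $h$-separated set $\{q_i\}$ and a Borel partition $\{V_i\}$ of $M$ with $B(q_i,h/2)\subset V_i\subset B(q_i,h)$. Then $|V_i|\le2v_nh^n$. The balls $B(q_i,h/2)$ are disjoint, so a comparison of volumes shows that no point lies in more than $C_n$ of the balls $B(q_i,2h)$. The first assertion therefore holds for any choice of $p_i\in V_i$.

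Independently for each $i$, choose $p_i$ uniformly in $V_i$ and then choose $A_i$ uniformly among the isometries $\R^n\to T_{p_i}M$. Let $\sigma(r)$ be the normalized surface measure of $\{\theta\in S^{n-1}:r\theta\in E\}$. Given $p_i$, a point $y\in M$ belongs to $\Phi_i(E)$ with probability $\sigma(d(y,p_i)/h)$. Using polar coordinates about $y$, we find
\[
\sum_i\mathbb P\bigl(y\in\Phi_i(E)\bigr)\ge\frac1{2v_nh^n}\int_M\sigma\bigl(d(y,p)/h\bigr)\,dp\ge\frac{|E|}{4v_n}.
\]
By independence, $y$ is left uncovered with probability at most $e^{-|E|/(4v_n)}$. Integration in $y$ shows that some choice satisfies \eqref{eq:cover}.
\end{proof}

\section{Proof of the main theorems I: Randomization}

The geometric input is the following proposition. We take it for granted in this section.

\begin{proposition}\label{prop:tree}
Let $L\ge1$ and $N\ge4L$ be powers of two. There is a finite family of open strips $\tau_a\subset\R^2$, with slopes in $[-1/N,0]$, such that
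\begin{itemize}
\item[(i)] the sets $\tau_a\cap\{-L<x_1<0\}$ are pairwise disjoint and lie in $(-L,0)\times(0,2L)$;
\item[(ii)] the multiplicity function $m=\sum_a\one_{\tau_a}$ satisfies
\begin{equation}\label{eq:tree}
\bigl|\{x\in\R^2:\ L<x_1\le N,\ m(x)\ge x_1/16\}\bigr|\ge c\log_2\frac{N}{2L}.
\end{equation}
\end{itemize}
\end{proposition}

The box in (i) does not depend on $N$, while the area in (ii) is unbounded. We first turn this into a lower bound for a square function.

\begin{proposition}\label{prop:square}
For every $\Lambda\ge1$ there are a radius $R>0$, a compact set $E\subset\R^n$ with $|E|\ge\Lambda$, and finitely many real functions $f_a\in C_0^\infty(B(0,1))$ such that
\begin{equation}\label{eq:square}
\sum_a|f_a|\le1\ \text{ on }\R^n,\qquad
\Bigl(\sum_{a,b}|\B_R(f_a,f_b)|^2\Bigr)^{1/2}\ge\Lambda\ \text{ on }E.
\end{equation}
\end{proposition}

\begin{proof}
Fix a power of two $L\ge10^4\Lambda$ and put $\rho=(n+1)L$. Then choose $N$ so large that the right side of \eqref{eq:tree} exceeds $\Lambda\rho^n$. Let $T_a$, $P_a$ and $\theta_a$ be the tubes, roots and directions of the strips in Proposition \ref{prop:tree}. By (i), the $P_a$ are disjoint open subsets of $B(0,\rho)$.

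Let $E_0$ be the product of the set in \eqref{eq:tree} with $(0,1)^{n-2}$, so that $|E_0|>\Lambda\rho^n$. Each $x\in E_0$ lies in at least $x_1/16$ tubes, and Proposition \ref{prop:pair} applies to every ordered pair of them. Hence
\begin{equation}\label{eq:match}
\Bigl(\sum_{a,b}\bigl|H_{\theta_a,\theta_b}(\one_{P_a},\one_{P_b})(x)\bigr|^2\Bigr)^{1/2}
\ge\frac{x_1}{16}\cdot\frac{L}{4x_1}=\frac L{64},\qquad x\in E_0.
\end{equation}

Approximate each $\one_{P_a}$ pointwise by a sequence in $C_0^\infty(P_a)$ with values in $[0,1]$. For $x\in E_0$ the integrals in \eqref{eq:match} involve only $L\le s\le4N$, so they converge by dominated convergence. By Egorov's theorem and inner regularity, we can select $\phi_a\in C_0^\infty(P_a)$ with $0\le\phi_a\le1$, and a compact set $E_1\subset E_0$ with $|E_1|\ge\Lambda\rho^n$, such that
\[
\Bigl(\sum_{a,b}\bigl|H_{\theta_a,\theta_b}(\phi_a,\phi_b)\bigr|^2\Bigr)^{1/2}\ge\frac L{100}\quad\text{on }E_1 .
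\]
All the $\phi_a$ vanish on $E_1$. Put $F_a=e^{i\lambda\theta_a\cdot x}\phi_a$. There are finitely many pairs $(a,b)$, and the radius in Lemma \ref{lem:tangent} is the same for all of them. So for $\lambda$ large enough,
\[
\Bigl(\sum_{a,b}\bigl|\B_{\sqrt2\lambda}(F_a,F_b)\bigr|^2\Bigr)^{1/2}\ge\frac L{1000}\quad\text{on }E_1 .
\]

Now write $F_a=u_a+iu_a'$ with $u_a,u_a'$ real. When $\B_{\sqrt2\lambda}(F_a,F_b)$ is expanded into four terms, its squared modulus is at most four times the sum of their squared moduli. The family consisting of all the functions $u_a/2$ and $u_a'/2$ thus has square function at least $L/8000\ge\Lambda$ on $E_1$. The absolute values of its members add up to at most $1$, because the roots are disjoint. It remains to dilate by \eqref{eq:scale}, taking $R=\sqrt2\lambda\rho$ and $E=\rho^{-1}E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Apply Proposition \ref{prop:square} and let $f=\sum_a\omega_af_a$, with $\omega_a$ as in Lemma \ref{lem:small}. Then $|f|\le1$ and $|\supp f|\le v_n$. For every $x\in E$,
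\[
\mathbb P\bigl(|\B_R(f,f)(x)|\le K\bigr)\le C(K/\Lambda)^{1/2}.
\]
Choose $\Lambda>2Kv_n$ so large that the right side is at most $1/2$. By Fubini's theorem, for some $\omega$ the set $\{|\B_R(f,f)|>K\}$ has measure at least $\Lambda/2>K|\supp f|$. A dilation gives \eqref{eq:main}. Since $\|f\|_{L^2}^2\le|\supp f|$, the constant in \eqref{eq:weak} would have to exceed $K^2$.

To pass to characteristic functions we use an approximation argument, as is done in \cite{GL26}. Let $Z=\supp f$ and write $f=f_+-f_-$. By \eqref{eq:main}, there are $u,v\in\{f_+,f_-\}$ with
\begin{equation}\label{eq:restricted}
\bigl|\{|\B(u,v)|>K/4\}\bigr|>K|Z|/4.
\end{equation}
As $0\le u,v\le\one_Z$, each of $u,v$ is a weak-$*$ limit in $L^\infty$ of a sequence of characteristic functions of subsets of $Z$. Along these sequences the Fourier transforms converge pointwise and boundedly, so the integrals \eqref{eq:BR} converge uniformly in $x$. By Fatou's lemma, \eqref{eq:restricted} also holds for some pair $\one_U,\one_V$ with $U,V\subset Z$. For this pair the constant in \eqref{eq:weak} exceeds $K^2/16$.
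\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
For $k\ge1$, let $\mathcal U_k$ be the set of $f\in C(M;\R)$ such that
\begin{equation}\label{eq:Uk}
\bigl|\{y\in M:|S_R(f,f)(y)|\le k\}\bigr|<2^{-k}\quad\text{for some }R>k.
\end{equation}
If \eqref{eq:Uk} holds, it still holds when the level $k$ is increased slightly. For fixed $R$, the map $f\mapsto S_R(f,f)$ is continuous from $C(M)$ to $C(M)$. Hence $\mathcal U_k$ is open.

To see that it is dense, fix $u\in C(M;\R)$ and $\eps>0$. Let $\Lambda$ be large, and take $R$, $E$ and $f_a$ from Proposition \ref{prop:square}. By Lemma \ref{lem:transplant}, for all small $h$ we have $R/h>k$ and
\begin{equation}\label{eq:onM}
\Bigl(\sum_{a,b}\bigl|S_{R/h}(f_a^\Phi,f_b^\Phi)\bigr|^2\Bigr)^{1/2}\ge\frac\Lambda2\quad\text{on }\Phi(E),
\end{equation}
for every $h$-chart $\Phi$. Fix such an $h$ for which Lemma \ref{lem:cover} also applies. With the charts $\Phi_i$ and the constant $C_n$ of that lemma, set
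\[
f_\omega=u+\frac\eps{C_n}\sum_{i,a}\omega_{ia}\,f_a^{\Phi_i},
\]
where the $\omega_{ia}$ are independent and uniform in $[-1,1]$. Bounded overlap and \eqref{eq:square} give $\|f_\omega-u\|_\infty\le\eps$ for every $\omega$.

For fixed $y\in M$, $S_{R/h}(f_\omega,f_\omega)(y)$ is a real quadratic polynomial in $\omega$. If $y\in\Phi_i(E)$, we discard all of its second order coefficients except those coming from the chart $\Phi_i$. By \eqref{eq:onM}, Lemma \ref{lem:small} then applies with $\beta=\eps^2\Lambda/(2C_n^2)$. Combining this with \eqref{eq:cover}, we get
\[
\mathbb E\,\bigl|\{|S_{R/h}(f_\omega,f_\omega)|\le k\}\bigr|
\le|M|\Bigl(e^{-c_n\Lambda}+\frac{CC_n}{\eps}\Bigl(\frac k\Lambda\Bigr)^{1/2}\Bigr).
\]
This is less than $2^{-k}$ if $\Lambda$ was chosen large enough. Thus $f_\omega\in\mathcal U_k$ for some $\omega$.

By Baire's theorem, $\bigcap_k\mathcal U_k$ is a dense $G_\delta$ set. If $f$ belongs to it and $R_k$ is the radius in \eqref{eq:Uk}, then \eqref{eq:div} follows from the Borel--Cantelli lemma.
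\end{proof}

\section{Proof of the main theorems II: The multiplicity of a Perron tree}

It remains to prove Proposition \ref{prop:tree}. We use a row of Perron trees \cite{P}, parametrized by binary digits in the manner of Sawyer \cite{Sa} and Keich \cite{K}. The usual upper bound for the area of such a tree is not enough here, since too much overlap would make the set in \eqref{eq:tree} small. We complement it with an $L^2$ bound of C\'ordoba's type \cite{C}, localized to each distance from the base.

We work in the coordinates $(t,y)=(x_1,Nx_2)$ and put $\delta=2^{-N}$. The index $a$ runs over the pairs $(j,\epsilon)$ with $j\in\{0,\dots,N-1\}$ and $\epsilon\in\{0,1\}^N$. Define
\begin{equation}\label{eq:lines}
y_a(t)=2Lj+\sum_{l=1}^N\epsilon_l\,2^{-l}\Bigl(1-\frac tl\Bigr),\qquad
\tau_a=\bigl\{(t,y):\ y_a(t)<y<y_a(t)+\delta\bigr\}.
\end{equation}
The slope of $y_a$ lies in $[-1,0]$, so in the original coordinates the slope of $\tau_a$ lies in $[-1/N,0]$. For the rest of this section, areas are computed with respect to $dt\,dy=N\,dx_1dx_2$.

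\begin{lemma}\label{lem:slice}
If $1\le t\le N/2$, then $|\{y:m(t,y)>0\}|\le4N/t$.
\end{lemma}

\begin{proof}
Let $k=\lceil t\rceil$, so that $k\le N/2$. The digits beyond the $k$-th contribute
\[
0\le\sum_{l>k}\epsilon_l\,2^{-l}\,\frac{l-t}{l}\le\frac{2^{-k}}k\sum_{i\ge1}(i+1)2^{-i}=\frac{3\cdot2^{-k}}k
\]
to $y_a(t)$. There are $N2^k$ choices of $j,\epsilon_1,\dots,\epsilon_k$. The slice therefore has measure at most $N(3/k+2^{k-N})$, and $2^{k-N}\le2^{-k}\le1/k$.
\end{proof}

\begin{lemma}\label{lem:L2}
For every $D\ge1$,
\[
\int_0^D\!\!\int_\R m(t,y)^2\,dy\,dt\le CND^2.
\]
\end{lemma}

\begin{proof}
We must add up the areas of $\tau_a\cap\tau_{a'}\cap\{0\le t\le D\}$ over all $a=(j,\epsilon)$ and $a'=(j',\epsilon')$. We say that a pair \emph{meets} if this set is nonempty. Write
\[
\eta_l=\epsilon_l-\epsilon_l',\qquad U=\sum_l\eta_l2^{-l},\qquad V=\sum_l\frac{\eta_l2^{-l}}l .
\]
Then $|U|\le1-\delta$. A pair meets exactly when
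\begin{equation}\label{eq:meet}
|2L(j-j')+U-tV|<\delta\quad\text{for some }t\in[0,D],
\end{equation}
and the area in question is at most $\min(D\delta,\ \delta^2/|V|)$. We distinguish three cases.

\smallskip
\emph{Case 1: $j\ne j'$.} Here \eqref{eq:meet} implies $D|V|>2L|j-j'|-1\ge|j-j'|$. For fixed $j,\epsilon,\epsilon'$ there are thus at most $2D|V|$ admissible values of $j'$, and together they contribute at most $2D\delta^2$. Summing over the $N\delta^{-2}$ choices of $j,\epsilon,\epsilon'$ gives at most $2ND$.

\smallskip
\emph{Case 2: $j=j'$ and $|U|\le4\delta$.} The numbers $\sum_l\epsilon_l2^{-l}$ are distinct multiples of $\delta$, so each $a$ has at most nine such partners. Each pair contributes at most $D\delta$, for a total of at most $9ND$.

\smallskip
\emph{Case 3: $j=j'$ and $|U|>4\delta$.} Fix $j$, and let $l$ be the first index with $\eta_l\ne0$. By symmetry we may assume that $\eta_l=1$. Then
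\[
U=\delta+\sum_{i>l}(1+\eta_i)2^{-i}.
\]
As $U>4\delta$, there is a least $r\ge1$ with $l+r\le N$ and $\eta_{l+r}\ne-1$, and we have
\begin{equation}\label{eq:Ulow}
U\ge2^{-l-r}.
\end{equation}
Given $l$ and $r$, the first $l-1$ digits of $\epsilon$ and $\epsilon'$ agree, and the next $r$ digits of both are prescribed. The number of such pairs $(\epsilon,\epsilon')$ is therefore at most
\begin{equation}\label{eq:count}
2^{l-1}\,4^{N-l-r+1}=2\cdot2^{-l}\,4^{-r}\,\delta^{-2}.
\end{equation}
If the pair meets, then \eqref{eq:meet} gives
\begin{equation}\label{eq:Vlow}
DV>U-\delta>\tfrac34U.
\end{equation}
By \eqref{eq:Ulow}, its area is then at most $\delta^2/V\le2D\,2^{l+r}\delta^2$. In view of \eqref{eq:count}, the pairs with given $l$ and $r$ contribute at most $4D2^{-r}$. In particular, all the pairs with $l<2D$ contribute at most $8D^2$.

Suppose now that $l\ge2D$. We have
\[
\Bigl|V-\frac Ul\Bigr|\le\sum_{i>l}2^{-i}\Bigl(\frac1l-\frac1i\Bigr)\le\frac1{l^2}\sum_{i>l}(i-l)2^{-i}\le\frac{2\cdot2^{-l}}{l^2}.
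\]
Inserting this in \eqref{eq:Vlow} yields $\frac34U<\frac12U+2D\,2^{-l}l^{-2}$. By \eqref{eq:Ulow}, the pair can meet only if $2^{-r}<8D/l^2$. So these pairs contribute at most
\[
\sum_{l\ge2D}\ \sum_{r:\,2^{-r}<8D/l^2}4D\,2^{-r}\le64D^2\sum_{l\ge2D}l^{-2}\le64D.
\]
After summing over $j$, the total in Case 3 is at most $CND^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Let $-L<t<0$. The factors $1+|t|/l$ in \eqref{eq:lines} decrease with $l$. Thus, if $j=j'$ and $\epsilon,\epsilon'$ first differ in the $l$-th digit,
\[
|y_a(t)-y_{a'}(t)|\ge\Bigl(1+\frac{|t|}l\Bigr)\Bigl(2^{-l}-\sum_{i=l+1}^N2^{-i}\Bigr)\ge\delta.
\]
Also $2Lj\le y_a(t)$ and $y_a(t)+\delta\le2Lj+1+L\le2L(j+1)$. Hence the slices of the strips at $t$ are disjoint subintervals of $(0,2LN)$. This proves (i).

For (ii), let $D$ be a power of two with $2L\le D\le N/2$, and put
\[
\Sigma_D=\{(t,y):D/2<t\le D\},\qquad G_D=\Sigma_D\cap\{m\ge D/16\}.
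\]
There are $N/\delta$ strips, each of vertical width $\delta$, so $\iint_{\Sigma_D}m=ND/2$. By Lemma \ref{lem:slice}, the part of $\Sigma_D$ where $m>0$ has area at most $4N$. It follows that $\iint_{\Sigma_D\setminus G_D}m\le ND/4$. The Cauchy--Schwarz inequality and Lemma \ref{lem:L2} now give
\[
\frac{ND}4\le\iint_{G_D}m\le|G_D|^{1/2}\,(CND^2)^{1/2},
\]
that is, $|G_D|\ge cN$. In the original coordinates $G_D$ has area at least $c$, and $m\ge x_1/16$ on it. The sets $G_D$ are disjoint subsets of $\{L<x_1\le N\}$, and there are $\log_2(N/2L)$ of them. This proves \eqref{eq:tree}.
\end{proof}

\begin{remark}
Theorem \ref{thm:euclid} holds with the same proof for the regions $|\xi|^\gamma+|\eta|^\gamma<1$, $0<\gamma<\infty$. One only replaces the radius $\sqrt2\lambda$ in Lemma \ref{lem:tangent} by $2^{1/\gamma}\lambda$, and the tangent half-spaces do not change. On the other hand, the construction needs a direction transverse to the tubes. It says nothing about \eqref{eq:weak} when $n=1$, a case which is also left open in \cite{GL26}.
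\end{remark}

\end{document}
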